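\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

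\begin{document}

\title[Strong generators without invariant projections]
{Strong generators without invariant projections in type $\II_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong generator, invariant projection, strongly irreducible operator, Jones index}
\subjclass[2020]{Primary 46L10; Secondary 47A15, 47C15}

\begin{abstract}
We prove that every type $\II_1$ factor $\cM$ with separable predual contains a quasinilpotent operator $T$ such that $T$ has no nontrivial invariant projection in $\cM$ and every operator similar to $T$ in $\cM$ generates $\cM$.
More generally, every irreducible subfactor of $\cM$ has such a strong generator with no nontrivial invariant projection in $\cM$.
We also show that every von Neumann algebra with separable predual has a strong generator.
Consequently, strongly irreducible operators exist in factors of all types.
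\end{abstract}

\maketitle

\section{Introduction}

A Jordan block generates $M_n(\C)$ as a $*$-algebra, and it still does so after any change of inner product.
Following Fang, Jiang, Ma, and Shi \cite{FJMS}, an operator $T$ in a von Neumann algebra $\cM$ is called a \emph{strong generator} if $W^*(XTX^{-1})=\cM$ for every invertible $X\in\cM$.
Every idempotent is similar to a projection, so a strong generator of a factor is \emph{strongly irreducible}: it commutes with no idempotent of the factor other than $0$ and $1$.

Theorem C of \cite{FJMS} provides a strong generator of the hyperfinite type $\II_1$ factor $\cR$ which stays strongly irreducible in every type $\II_1$ factor containing $\cR$ irreducibly.
It follows there that every type $\II_1$ factor with separable predual has a strongly irreducible operator, and that such operators realize the indices of all irreducible subfactors of $\cR$.
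This leaves open whether other type $\II_1$ factors have strong generators.
It also leaves open whether invariant projections can be excluded along with commuting idempotents.

Write $\Lat_{\cM}(T)$ for the set of projections $p\in\cM$ with $(1-p)Tp=0$, and call $T$ \emph{transitive} relative to $\cM$ if $\Lat_{\cM}(T)=\{0,1\}$.
Transitivity implies strong irreducibility and is much stronger; the strong generator of \cite{FJMS} has a continuum of invariant projections.
Haagerup and Schultz \cite{HS} showed that a transitive operator in a type $\II_1$ factor must have a point mass as its Brown measure.
A transitive operator in $\cR$ was recently found by OpenAI \cite{OA-inv}.
Building on the counterexample to the invariant subspace problem \cite{Claude}, Chan \cite{Chan} obtained transitive generators of the hyperfinite factors of types $\II_\infty$ and $\mathrm{III}$.
These results all concern hyperfinite factors.
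Our main theorem gives both properties at once in every type $\II_1$ factor with separable predual.

\begin{maintheorem}\label{thm A}
Let $\cN\subseteq\cM$ be type $\II_1$ factors with separable preduals such that $\cN'\cap\cM=\C1$.
Then there is a quasinilpotent operator $T\in\cN$ such that
\begin{enumerate}
\item $W^*(XTX^{-1})=\cN$ for every invertible $X\in\cN$;
\item $\Lat_{\cM}(T)=\{0,1\}$.
\end{enumerate}
In particular, every type $\II_1$ factor with separable predual has a transitive strong generator.
\end{maintheorem}

Theorem \ref{thm A} is proved in Section \ref{sec transitive}.
Separability cannot be omitted, because a singly generated type $\II_1$ factor has separable predual.
For strong generation alone, no restriction on the type or the center is needed.

\begin{maintheorem}\label{thm B}
Every von Neumann algebra with separable predual has a strong generator.
In a factor it can be chosen quasinilpotent.
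Hence every factor with separable predual contains a strongly irreducible operator.
\end{maintheorem}

Theorem \ref{thm B} is proved in Section \ref{sec SG}.
Its last assertion extends to all types the answer given in \cite{FJMS} to the existence question of \cite[Question 1.6]{AMSSY}.
The index result of \cite{FJMS} now takes the following form, proved in Section \ref{subsec proofs}.

\begin{maintheorem}\label{thm C}
Let $\cM$ be a type $\II_1$ factor with separable predual.
The subalgebras $W^*(T)$, with $T$ transitive relative to $\cM$, are exactly the irreducible subfactors of $\cM$.
In particular, every index of an irreducible subfactor equals $[\cM:W^*(T)]$ for some such $T$.
\end{maintheorem}

A strong generator is a generator, so Theorems \ref{thm A}(1) and \ref{thm B} contain the solution of the generator problem.
We use that solution, from the preprint \cite{OA-gen}, as an input.
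The existence of transitive operators does not depend on it (Remark \ref{rem independent}).

Our operators are rapid norm limits of nilpotent ones, as in \cite{Claude,Chan}.
The weights that force transitivity adapt an idea of \cite{OA-inv}: many rotating coordinates, a penalty for every carry, and ordered couplings with almost uniform marginals.
Lemma \ref{lem matching} is a finite variant of the parameter construction in that paper.
The argument of \cite{OA-inv} takes place in the fibers of a crossed product and ends with a convolution obstruction.
We use instead an inequality valid in any finite von Neumann algebra (Lemma \ref{lem loss}).
This lets us leave $\cR$, and it leaves room to insert generators of $\cN$ in a form that survives similarity (Proposition \ref{prop step}).

Two limitations should be noted.
The operator in Theorem \ref{thm A} depends on the inclusion, whereas \cite{FJMS} obtains strong irreducibility for all irreducible inclusions of $\cR$ with one operator.
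Also, we prove nothing about transitivity in infinite factors.

\emph{Organization of the paper.}
Section \ref{sec pre} collects notation and two lemmas on invariant projections.
Section \ref{sec SG} constructs strong generators.
Section \ref{sec matching} proves a combinatorial lemma, which is used in Section \ref{sec transitive} to make these generators transitive.

\section{Preliminaries}\label{sec pre}

All von Neumann algebras under study have separable predual, and generated algebras are unital.
A finite algebra carries a fixed faithful normal tracial state $\tau$, with norm $\|\cdot\|_2$ and distance $\dist_2$.
Its affiliated operators form a complete topological $*$-algebra $L^0$ in the measure topology \cite{Nelson}.

Matrices are indexed from $0$, and $J_n=\sum_{i<n-1}e_{i+1,i}\in M_n$.
By a \emph{Jordan block} we mean a matrix $\sum_{i<n-1}s_ie_{i+1,i}$ with all $s_i>0$.
Its invariant projections in $M_n$ are diagonal.
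We write $\C^n$ for the diagonal of $M_n$.
An \emph{equipartition} is a finite partition of $1$ into projections of equal trace.
In an abelian algebra we identify an equipartition indexed by a set $I$ with a uniformly distributed $I$-valued random variable.

\subsection{Towers}\label{subsec towers}

We use two known theorems.

\begin{theorem}[OpenAI \cite{OA-gen}, with the reduction in \cite{Willig}]\label{thm gen}
Every von Neumann algebra with separable predual is generated by two self-adjoint operators.
\end{theorem}

\begin{theorem}[Popa \cite{Popa}]\label{thm Popa}
If $\cN\subseteq\cM$ is an irreducible inclusion of type $\II_1$ factors with separable preduals, then $\cN$ contains a maximal abelian subalgebra $\cA$ of $\cM$ whose normalizer in $\cN$ generates a factor.
\end{theorem}

Let $\cN$ be a von Neumann algebra of type $\II_1$.
A \emph{tower} is a sequence of factorizations
\[
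 \cN_0=\cN,\qquad \cN_{l-1}=M_{D_l}\otimes\cN_l,\qquad D_l\geqslant2^{l+2}.
\]
Put $n_0=1$ and $n_l=D_1\cdots D_l$, so that $\cN=M_{n_l}\otimes\cN_l$.
We index $M_{n_l}$ by $k_1+n_1k_2+\dots+n_{l-1}k_l$, where $0\leqslant k_j<D_j$, and call $k_j$ the $j$-th \emph{digit}.
For positive numbers $\varepsilon_1,\varepsilon_2,\ldots$, define
\[
 w_l=e_{0,n_{l-1}-1}\otimes J_{D_l},\qquad
 S_l=\varepsilon_1w_1+\dots+\varepsilon_lw_l\in M_{n_l},\qquad S_0=0.
\]
Then $S_l$ is a Jordan block whose weights have period $n_{l-1}$.
Therefore
\begin{equation}\label{equ power}
 S_l^{\,n_{l-1}}\ \text{ is a positive multiple of }\ 1\otimes J_{D_l}.
\end{equation}

In the setting of Theorem \ref{thm Popa}, the normalizer acts ergodically on $\cA$.
Hence any two projections of $\cA$ with equal trace are joined by a partial isometry of $\cN$ normalizing $\cA$.
Any equipartition of $\cA$ into $D_1$ parts is thus the diagonal of a normalizing system of matrix units, and then
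\[
 \cA=\C^{D_1}\otimes\cA_1,\qquad \cN=M_{D_1}\otimes\cN_1,\qquad \cM=M_{D_1}\otimes\cM_1.
\]
The triple $\cA_1\subseteq\cN_1\subseteq\cM_1$ is isomorphic to a corner of the original one, so the procedure can be repeated with any equipartition of $\cA_1$.
After $l$ steps, $\cA=\C^{n_l}\otimes\cA_l$ and $\cA_l'\cap\cM=M_{n_l}\otimes\cA_l$.
We denote by $E_l$ the trace-preserving conditional expectation of $\cM$ onto the last algebra.
The ranges of the $E_l$ increase with $l$, starting from $\cA_0=\cA$.

\subsection{Two lemmas on invariant projections}

The first lemma says that an invariant projection gains trace along an isometric move, and that the gain bounds the part of the projection lost by the move.

\begin{lemma}\label{lem loss}
Let $Y$ be a contraction and $p,e$ projections in a finite von Neumann algebra.
If $Y^*Ye=e$ and $\|(1-p)Yp\|\leqslant\eta$, then
\[
 \tau\bigl(ep(1-Y^*Y)pe\bigr)\leqslant\tau(pYeY^*)-\tau(pe)+2\eta\,\tau(e).
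\]
\end{lemma}

\begin{proof}
In $L^2$ we have $\tau(pe)=\langle pe,Y^*Ye\rangle=\langle Ype,Ye\rangle$.
This differs from $\langle Ype,pYe\rangle$ by at most $\eta\tau(e)$, so
\[
 2\tau(pe)\leqslant\|Ype\|_2^2+\|pYe\|_2^2+2\eta\,\tau(e).
\]
Now substitute $\|Ype\|_2^2=\tau(pe)-\tau(ep(1-Y^*Y)pe)$ and $\|pYe\|_2^2=\tau(pYeY^*)$.
\end{proof}

The second lemma uses the commutativity of $\cA_l$, which allows us to view $M_{n_l}\otimes\cA_l$ as an algebra of scalar matrix functions.

\begin{lemma}\label{lem Jordan}
Let $B_l\in M_{n_l}\otimes\cA_l$ take finitely many values, all of them Jordan blocks.
For every $\delta>0$ there is $\gamma>0$ such that every projection $p\in\cM$ with
$\|p-E_lp\|_2\leqslant\gamma$ and $\|(1-p)B_lp\|\leqslant\gamma$ satisfies $\dist_2(p,\cA)\leqslant\delta$.
\end{lemma}

\begin{proof}
If $b$ is a Jordan block and $a\in M_{n_l}$ is a positive contraction with $a=a^2$ and $(1-a)ba=0$, then $a$ is diagonal.
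By compactness there is a constant $c$ such that
\[
 \dist_2(a,\C^{n_l})^2\leqslant\delta^2/4+c\bigl(\|a-a^2\|_2^2+\|(1-a)ba\|_2^2\bigr)
\]
for all positive contractions $a$ and all values $b$ of $B_l$.
Integrate this inequality with $a=E_lp$.
Since $\|a-a^2\|_2\leqslant3\gamma$ and $\|(1-a)B_la\|_2\leqslant(2\|B_l\|+1)\gamma$, the assertion follows for small $\gamma$.
\end{proof}

\section{Strong generators}\label{sec SG}

In Sections \ref{subsec GS}--\ref{subsec iteration}, $\cN$ is a von Neumann algebra of type $\II_1$, not necessarily a factor.
For $C\geqslant1$, let $\cX_C$ be the set of invertible $X\in\cN$ with $\|X\|,\|X^{-1}\|\leqslant C$.

\subsection{Gram--Schmidt factorization}\label{subsec GS}

Let $\cN=M_n\otimes\cP$ and $X\in\cX_C$.
Block Gaussian elimination gives a unique factorization $X^*X=V^*aV$, where $V$ is lower triangular with identity diagonal and $a$ is diagonal.
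The entries of $a$ are Schur complements of principal submatrices of $X^*X$, so $C^{-2}\leqslant a\leqslant C^2$.
Put $Z(X)=XV^{-1}$.
Then
\[
 X=Z(X)V,\qquad Z(X)^*Z(X)=a,\qquad Z(X)\in\cX_C,\qquad V\in\cX_{C^2}.
\]
The next estimate is of a familiar kind (compare \cite{Sun}).
Its constant does not depend on $n$.

\begin{lemma}\label{lem GS}
Let $X,X_0\in\cX_C$, $Z=Z(X)$, and $Z_0=Z(X_0)$.
For every contraction $y\in\cN$,
\[
 \|ZZ_0^{-1}yZ_0Z^{-1}-y\|_2\leqslant4C^{11}\|X-X_0\|_2.
\]
\end{lemma}

\begin{proof}
Let $\delta=\|X-X_0\|_2$, and let $V_0,a_0$ correspond to $X_0$.
We have
\[
 Z^{-1}Z_0=VV_0^{-1}+Z^{-1}(X_0-X)V_0^{-1},
\]
and $VV_0^{-1}-1$ is strictly lower triangular.
Triangular truncation is an orthogonal projection of $L^2$.
So the upper triangular part of $Z^{-1}Z_0-1$, including the diagonal, has $2$-norm at most $C^3\delta$.
The same holds for $Z_0^{-1}Z-1$.
Since $Z^{-1}Z_0=a^{-1}(Z_0^{-1}Z)^*a_0$, the strictly lower triangular part of $Z^{-1}Z_0$ has $2$-norm at most $C^7\delta$.
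Hence $F=Z_0Z^{-1}$ satisfies $\|F-1\|_2\leqslant2C^9\delta$, and
$\|F^{-1}yF-y\|_2\leqslant C^2\|yF-Fy\|_2\leqslant4C^{11}\delta$.
\end{proof}

\subsection{The finite step}

We now change a Jordan block by a similarity supported on a small projection.
Afterwards a prescribed operator can be recovered approximately from all nearby conjugates by a single polynomial.
Generators are encoded as graphs, as in von Neumann's coordinatization of projection lattices.

\begin{proposition}\label{prop step}
Let $\cN=M_d\otimes M_D\otimes\cP$ with $D\geqslant6$, and put $n=dD$ and $f=1\otimes(e_{11}+\dots+e_{55})\otimes1$.
Let $K\in\cN$ be invertible, $X_0\in\cX_C$, and $y\in\cN$ a contraction.
There is an invertible $G\in1\otimes M_D\otimes\cP$ with $G-1=f(G-1)f$ and the following property.
For every Jordan block $S\in M_n$ there is a $*$-polynomial $\phi$ such that
\[
 \bigl\|\phi\bigl(XKGS(XKG)^{-1}\bigr)-y\bigr\|_2
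 \leqslant4C^{11}\bigl(\|X-X_0\|_2+\sqrt{5/D}\,\bigr)\qquad(X\in\cX_C).
\]
\end{proposition}

\begin{proof}
By Cholesky factorization, $K$ is a unitary times a lower triangular matrix with invertible diagonal.
Absorbing the unitary into $X$ and $X_0$, we may assume that $K$ is such a triangular matrix.
Let $\Delta$ be its diagonal part.

\textbf{Step 1: the choice of $G$.}
Write $\cP=M_2\otimes\cP_1$.
By Theorem \ref{thm gen}, $\cP_1$ has self-adjoint generators $h_1,h_2$.
Let $r_1,r_2\in\cP$ be the two coordinate projections, and let $r_3,r_4,r_5$ be the projections onto the graphs of $1,h_1,h_2$.
For a complementary pair, let $\pi_{jk}$ be the idempotent with the range of $r_j$ as its range and the range of $r_k$ as its kernel.
Then $\pi_{12},\pi_{31},\pi_{32},\pi_{42},\pi_{52}$ are
\[
 \begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
 \begin{pmatrix}0&1\\0&1\end{pmatrix},\quad
 \begin{pmatrix}1&0\\1&0\end{pmatrix},\quad
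 \begin{pmatrix}1&0\\h_1&0\end{pmatrix},\quad
 \begin{pmatrix}1&0\\h_2&0\end{pmatrix}.
\]
They generate the algebra $\cY=M_2\otimes\operatorname{alg}(1,h_1,h_2)$, which is $\|\cdot\|_2$-dense in $\cP$.
For $0<\epsilon<1$, let $G=1\otimes\sum_ke_{kk}\otimes g_k$, where $g_k=1-r_k+\epsilon r_k$ for $1\leqslant k\leqslant5$ and $g_k=1$ otherwise.

\textbf{Step 2: matrix units.}
To treat all $X$ simultaneously, we work in $\ell^\infty(\cX_C,\cN)$.
Thus $X$ and $Z=Z(X)$ now denote bounded functions on $\cX_C$, and elements of $\cN$ are constant functions.
Put
\[
 S'=XKGS(XKG)^{-1},\quad \cB=C^*(S'),\quad W=Z\Delta G,\quad \cD=W^{-1}\cB W.
\]
The operator $b=W^*W=\diag(b_i)$ is diagonal, and $\cD$ is closed under $z^\#=b^{-1}z^*b$.
We have $XKG=WV'$ with $V'$ lower triangular with identity diagonal.
So $\cD$ contains $V'SV'^{-1}$, which has the same first subdiagonal as $S$.

Each power $S'^j$ has closed range, so its kernel projection lies in $\cB$.
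Since $b$ is diagonal, that projection is $W(\sum_{i\geqslant n-j}e_{ii})W^{-1}$.
Hence $\cD$ contains all $e_{ii}$, then all $e_{i+1,i}$, and then all $e_{i0}$.
It also contains
\[
 e_{i0}^\#=e_{0i}\otimes b_0^{-1}b_i,\qquad e_{i0}^\#e_{i0}=e_{00}\otimes b_0^{-1}b_i.
\]
The inverse of the last element in the corner of $e_{00}$ lies in $\cD$, because $C^*$-subalgebras are inverse closed.
Thus $e_{0i}\in\cD$.
We conclude that $\cD=M_n\otimes\cD_0$, where $\cC=b_0^{1/2}\cD_0b_0^{-1/2}$ is a unital $C^*$-algebra containing every $b_0^{-1/2}b_ib_0^{-1/2}$.

\textbf{Step 3: the five projections.}
Write $\Delta^*Z^*Z\Delta=\diag(c_i)$.
The $c_i$ are positive, invertible, and independent of $\epsilon$ and $S$.
Moreover $b_0=c_0$ and $b_{kd}=g_kc_{kd}g_k$.
Let $\cC_0$ be the set of elements whose distance to $\cC$ tends to $0$ as $\epsilon\to0$, uniformly in $S$.
This is a unital $C^*$-algebra, and for $1\leqslant k\leqslant5$ it contains
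\[
 c_0^{-1/2}(1-r_k)c_{kd}(1-r_k)c_0^{-1/2}.
\]
This operator has closed range, and its kernel is the range of $c_0^{1/2}r_k$.
So the projection $\hat r_k$ onto that kernel lies in $\cC_0$.
For each complementary pair, $\cC_0$ then contains
\[
 \hat r_j(\hat r_j+\hat r_k)^{-1}=c_0^{1/2}\pi_{jk}c_0^{-1/2}.
\]
Hence $\dist(z,\cD_0)\to0$ for every $z\in\cY$, uniformly in $S$.
Since $G$ is the identity on $1-f$, it follows that
\begin{equation}\label{equ near B}
 \dist(Zy_1Z^{-1},\cB)\to0\quad\text{for every}\quad y_1\in\Delta(1-f)(M_n\otimes\cY)(1-f)\Delta^{-1},
\end{equation}
again uniformly in $S$.

\textbf{Step 4: conclusion.}
Let $y_0=Z(X_0)^{-1}yZ(X_0)$, so that $\|y_0\|\leqslant C^2$.
The operators $y_1$ in \eqref{equ near B} are $\|\cdot\|_2$-dense in $(1-f)\cN(1-f)$, and $\tau(f)=5/D$.
Choose one with $\|y_1-y_0\|_2\leqslant3C^2\sqrt{5/D}$.
Then fix $\epsilon$ so that the distance in \eqref{equ near B} is less than $\sqrt{5/D}$ for all $S$.
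Given $S$, there is a $*$-polynomial $\phi$ with $\|\phi(S')-Zy_1Z^{-1}\|<\sqrt{5/D}$.
At each $X\in\cX_C$ we get $\|\phi(S')-Zy_0Z^{-1}\|_2\leqslant4C^4\sqrt{5/D}$, and Lemma \ref{lem GS} finishes the proof.
\end{proof}

\subsection{Iteration}\label{subsec iteration}

The iteration tolerates additional choices at every stage.
This freedom will be used in Section \ref{sec transitive}.
Let $f_l$ be the projection on which the digit $k_l$ lies in $\{1,\dots,5\}$.

\begin{proposition}\label{prop iteration}
Suppose that stage $l$ of an induction supplies the $l$-th factorization of a tower, an invertible $\Lambda_l\in\cN_{l-1}$, and a number $\bar\varepsilon_l>0$, all of which may depend on the earlier stages.
Then at stage $l$ one can choose $\varepsilon_l\in(0,\bar\varepsilon_l]$ and an invertible $G_l\in\cN_{l-1}$ with $G_l-1=f_l(G_l-1)f_l$, in such a way that
\[
 T_l=K_lS_lK_l^{-1},\qquad K_l=\Lambda_1G_1\cdots\Lambda_lG_l,
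\]
converges in norm to a quasinilpotent strong generator of $\cN$.
\end{proposition}

\begin{proof}
Fix countable $\|\cdot\|_2$-dense subsets of the unit ball of $\cN$ and of each $\cX_C$, $C=1,2,\ldots$.
Let $(C_l,X_l,y_l)$ list, each infinitely often, all triples in which $X_l$ belongs to the chosen subset of $\cX_{C_l}$ and $y_l$ to that of the unit ball.
Put $K_0=1$, $T_0=0$, and $\delta_0=1$.

At stage $l$, apply Proposition \ref{prop step} to this triple, with $d=n_{l-1}$ and $K=K_{l-1}\Lambda_l$, to obtain $G_l$.
Since $\Lambda_lG_l$ commutes with $S_{l-1}$, we have $T_l-T_{l-1}=\varepsilon_lK_lw_lK_l^{-1}$.
Choose $\varepsilon_l\leqslant\bar\varepsilon_l$ so that this has norm at most $\delta_{l-1}/2$, and let $\phi_l$ be the polynomial for $S=S_l$.
As $T_l^{n_l}=0$, there is $0<\delta_l\leqslant\delta_{l-1}/2$ such that $\|T-T_l\|\leqslant\delta_l$ implies
\[
 \|T^{n_l}\|\leqslant l^{-n_l},\qquad
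 \|\phi_l(XTX^{-1})-\phi_l(XT_lX^{-1})\|\leqslant1/l\quad(X\in\cX_{C_l}).
\]

The limit $T$ satisfies $\|T-T_l\|\leqslant\delta_l$ for all $l$.
It is therefore quasinilpotent, and for $X\in\cX_{C_l}$,
\[
 \dist_2\bigl(y_l,W^*(XTX^{-1})\bigr)\leqslant4C_l^{11}\bigl(\|X-X_l\|_2+\sqrt{5/D_l}\,\bigr)+1/l.
\]
Fix an invertible $X$.
Let $l\to\infty$ along the occurrences of one triple, and then let its second member approach $X$.
We find that $W^*(XTX^{-1})$ contains a $\|\cdot\|_2$-dense subset of the unit ball, so it equals $\cN$.
\end{proof}

\subsection{Arbitrary von Neumann algebras}

Properly infinite algebras are singly generated by Wogen's theorem \cite{Wogen}.
For them a single weighted shift gives a strong generator.

\begin{lemma}\label{lem infinite}
Every properly infinite von Neumann algebra $\cM$ has a quasinilpotent strong generator.
\end{lemma}

\begin{proof}
Write $\cM=B(\ell^2)\bar\otimes\cP$, acting on $\cH=\bigoplus_{i\geqslant0}\cH_0$.
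Let $(r_i)_{i\geqslant0}$ be a strongly dense sequence of projections of $\cP$ in which each term occurs infinitely often.
Put
\[
 g_i=1-r_i+\frac{r_i}{i+1},\qquad
 T=\sum_{i\geqslant0}(i+1)^{-2}\,e_{i+1,i}\otimes g_{i+1}g_i^{-1}.
\]
The $i$-th weight has norm at most $1/(i+1)$, so $T$ is quasinilpotent.

Let $\|X\|,\|X^{-1}\|\leqslant C$ and $S=XTX^{-1}$.
The closed range of $S^i$ is $X(\bigoplus_{j\geqslant i}\cH_0)$.
The successive differences $\hat e_i$ of the projections onto these spaces lie in $W^*(S)$ and have sum $1$.
Let $Z_i\colon\cH_0\to\hat e_i\cH$ be the restriction of $\hat e_iX$ to the $i$-th summand.
It is invertible with $\|Z_i\|,\|Z_i^{-1}\|\leqslant C$, and
\[
 R_i:=(i!)^2\,\hat e_iS^i\hat e_0=Z_ig_iZ_0^{-1}\quad\text{on }\hat e_0\cH.
\]
The polar parts of the $R_i$ show that the $\hat e_i$ are equivalent in $W^*(S)$.
It remains to prove that $W^*(S)$ contains $\hat e_0\cM\hat e_0$.

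If $r_i=r$, then $R_i^*R_i$ is within $O(1/i)$ of a positive operator on $\hat e_0\cH$ whose kernel is $Z_0r\cH_0$ and whose nonzero spectrum lies in $[C^{-4},C^4]$.
Functional calculus and the limit $i\to\infty$ show that $W^*(S)$ contains the projection onto $Z_0r\cH_0$, namely
\[
 Z_0r\,(rZ_0^*Z_0r+1-r)^{-1}\,rZ_0^*.
\]
This expression is strongly continuous in $r$.
As $r$ ranges over all projections of $\cP$, it gives all projections of $\hat e_0\cM\hat e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Decompose $\cM$ into its properly infinite, type $\II_1$, and finite type I parts.
On the first, take the operator of Lemma \ref{lem infinite}.
On the second, apply Proposition \ref{prop iteration} with any tower and $\Lambda_l=1$.
On the homogeneous summand $M_n\otimes\mathcal Z_n$ of the third, take $J_n/n$.
The direct sum $Q$ of these operators is quasinilpotent.

As in Lemma \ref{lem infinite}, the algebra generated by a conjugate of $J_n$ in $M_n\otimes\mathcal Z_n$ contains $n$ equivalent abelian projections with sum $1$.
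Together with $\mathcal Z_n$ it therefore generates that summand.
Thus, for each invertible $X$, the operator $Q'=XQX^{-1}$ and the center generate $\cM$.
This settles the case of a factor.

In general, let $z$ be a self-adjoint generator of the center and put $T=z+Q$.
Suppose that a bounded operator $Y$ commutes with $XTX^{-1}=z+Q'$.
The derivations $\operatorname{ad}z$ and $\operatorname{ad}Q'$ commute, so $(\operatorname{ad}z)^kY=(-\operatorname{ad}Q')^kY$ for all $k$.
Since $\operatorname{ad}Q'$ is quasinilpotent, the entire function $t\mapsto e^{itz}Ye^{-itz}$ has exponential type zero.
It is bounded on the real line, hence constant, and so $Y$ commutes with $z$.
Therefore $W^*(XTX^{-1})$ contains $z$ and $Q'$, and equals $\cM$.
\end{proof}

\section{Ordered matchings}\label{sec matching}

For distinct primes $q_1,\dots,q_m$, let
\[
 \Omega=\prod_{i=1}^m\Bigl\{0,\frac1{q_i},\dots,\frac{q_i-1}{q_i}\Bigr\}\subseteq[0,1)^m.
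\]
Under addition modulo $1$ this is a cyclic group.
Sums of elements of $\Omega$ are taken in this group, while sums of individual coordinates are real sums.
Write $x\leqslant y$ for the coordinatewise order, put $\beta=m^{-3/4}$, and define
\[
 \psi(x)=\sum_ix_i,\qquad
 \kappa(x,t)=\#\{i:x_i+t_i\geqslant1\},\qquad
 \rho(x,y)=\frac1m\#\{i:|x_i-y_i|\geqslant\beta\}.
\]
The function $\kappa$ counts carries:
\begin{equation}\label{equ carry}
 \psi(x+t)-\psi(x)=\psi(t)-\kappa(x,t),\qquad
 \kappa(x,y-x)=0\ \text{ if }x\leqslant y.
\end{equation}

The next lemma finds a progression that is short enough for its points to be well separated, but long enough for almost every point to be matched with a later and larger one.
This balance is the one discovered in \cite[Section 2]{OA-inv}.

\begin{lemma}\label{lem matching}
Let $Q\geqslant1$ be an integer and $\eta>0$.
For every sufficiently large $m$ there are a multiple $D\geqslant m$ of $Q$, distinct primes $q_1,\dots,q_m>D$, and $\alpha\in\Omega$ with the following properties.
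\begin{enumerate}
\item The mean of $\rho$ on $\Omega\times\Omega$ is at least $3/4$.
\item If $\omega\in\Omega$ and $0\leqslant k<k'<D$, then $\rho(\omega+k\alpha,\omega+k'\alpha)\geqslant1/4$.
\item For any residue classes $R,R'\subseteq\{0,\dots,D-1\}$ modulo $Q$, there are bijections $\sigma_\omega\colon R\to R'$, $\omega\in\Omega$, such that
\[
 k<\sigma_\omega(k)\qquad\text{and}\qquad \omega+k\alpha\leqslant\omega+\sigma_\omega(k)\alpha
\]
for all but a proportion at most $\eta$ of the pairs $(k,\omega)\in R\times\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\lceil m^{11/20}\rceil$, $s=mh^m$, and $D=mQs$.
Divide $[0,1)$ into consecutive intervals $I_1,\dots,I_h$ of lengths
\[
 \lambda_j=\frac2{h+1}\sin^2\frac{\pi j}{h+1};\qquad\text{then}\qquad
 \sum_{j<h}\sqrt{\lambda_j\lambda_{j+1}}=\cos\frac\pi{h+1}.
\]
Let $\lambda(\mathbf j)$ be the volume of the \emph{cell} $I_{j_1}\times\dots\times I_{j_m}$, extended by zero to $\Z^m$.
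Put $\mathbf1=(1,\dots,1)$ and $\lambda^+(\mathbf j)=\lambda(\mathbf j+\mathbf1)$.
By the Cauchy--Schwarz inequality and $m/h^2\to0$,
\begin{equation}\label{equ shift}
 \|\lambda-\lambda^+\|_1\leqslant2\Bigl(2-2\cos^m\frac\pi{h+1}\Bigr)^{1/2}\to0\qquad(m\to\infty).
\end{equation}
Take the primes $q_i>D$ so large that the law $\nu$ of the cell of a uniform point of $\Omega$ satisfies $\|\nu-\lambda\|_1\leqslant m^{-1/2}$.
A uniform coordinate lies within $\beta$ of a given point of the circle with probability at most $2\beta+1/q_i\leqslant3\beta$.
This gives (1).

Choose $\alpha$ uniformly in $\Omega$.
For $0<k<D$, the point $k\alpha$ is uniform.
The probability that, for some such $k$, more than $3m/4$ coordinates of $k\alpha$ lie within $\beta$ of $\Z$ is at most
\[
 D\,2^m(3\beta)^{3m/4}\leqslant Qm^2\,12^m\,m^{(11/20-9/16)m}.
\]
This tends to $0$, so (2) holds with probability tending to $1$.

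Cut $\{0,\dots,D-1\}$ into $m$ consecutive segments of length $Qs$.
A residue class $R$ has $s$ elements $k$ in the $a$-th segment.
Let $\mu_{a,R}$ be the empirical distribution of the cells of the corresponding points $\omega+k\alpha$.
For independent uniform $\omega$ and $\alpha$, these points are pairwise independent and uniform.
Hence
\[
 \mathbb E\|\mu_{a,R}-\nu\|_1\leqslant\sum_{\mathbf j}\sqrt{\nu(\mathbf j)/s}\leqslant\sqrt{h^m/s}=m^{-1/2}.
\]
By Markov's inequality we can fix $\alpha$ satisfying (2) and
\begin{equation}\label{equ empirical}
 \mathbb E_\omega\sum_R\frac1m\sum_{a=1}^m\|\mu_{a,R}-\lambda\|_1\leqslant4Qm^{-1/2}.
\end{equation}

Given $\omega$, match as many as possible of the elements of $R$ in segment $a$ and cell $\mathbf j$ with elements of $R'$ in segment $a+1$ and cell $\mathbf j+\mathbf1$.
Matched pairs satisfy both inequalities in (3).
Extend the matching arbitrarily to a bijection $\sigma_\omega$.
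For $a<m$, the unmatched proportion in segment $a$ is at most
\[
 \|\mu_{a,R}-\lambda\|_1+\|\lambda-\lambda^+\|_1+\|\mu_{a+1,R'}-\lambda\|_1.
\]
By \eqref{equ empirical}, the total unmatched proportion is at most $1/m+8Qm^{-1/2}+\|\lambda-\lambda^+\|_1$.
By \eqref{equ shift}, this is less than $\eta$ for large $m$.
\end{proof}

\section{Transitive strong generators}\label{sec transitive}

Let $\cN\subseteq\cM$ be as in Theorem \ref{thm A}, and let $\cA$ be given by Theorem \ref{thm Popa}.
We feed Proposition \ref{prop iteration} with a tower adapted to $\cA$ and with operators $\Lambda_l\in\cA$.
Omitting the factors $G_l$ will give a weighted shift $B$.
We prove that $B$ is transitive and then transfer this property to $T$.

\subsection{The construction}

Fix $\|\cdot\|_2$-dense sequences $(a_l)$ in the unit ball of $\cA$ and $(z_l)$ in the unit ball of $\cM$, in which each term occurs infinitely often.
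Before stage $l$ we have numbers $\eta_l,\theta_{l-1}>0$, a finite cyclic group $\Omega_{l-1}$ with a surjective homomorphism $n\mapsto\bar n$ from $\Z$, and a uniform $\Omega_{l-1}$-valued random variable $\omega_{l-1}$ in $\cA_{l-1}$.
We start with $\Omega_0=\{0\}$, $\eta_1=\theta_0=1$, and $B_0=0$.
Stage $l$ consists of four choices.

\smallskip
\textbf{(a) The digit $k_l$.}
Apply Lemma \ref{lem matching} with $Q=|\Omega_{l-1}|$, $\eta=\eta_l$, and $m=m_l\geqslant\max\{2^{l+2},\eta_l^{-8}\}$.
This gives $D_l$, $\Omega_l$, and $\alpha_l$.
Cut each of the $Q$ sets $\{\omega_{l-1}=\omega\}$ into $D_l/Q$ pieces of equal trace in $\cA_{l-1}$.
Label the pieces by the values of a digit $k_l$ so that
\[
 \overline{k_l}=\omega_{l-1},
\]
and extend the tower as in Section \ref{subsec towers}.
The $n_{l-1}$ components of $a_l$ in $\cA_{l-1}$ are close to simple functions on one finite partition.
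We may arrange that all but a bounded number of the pieces lie in atoms of that partition.
Taking $m_l$ large enough, we thus also obtain
\begin{equation}\label{equ generate A}
 \dist_2(a_l,\C^{n_l})\leqslant1/l.
\end{equation}

\smallskip
\textbf{(b) The variable $\omega_l$.}
Given a uniform $\Omega_l$-valued random variable $\omega_l$ in $\cA_l$, put $x_l=\omega_l+k_l\alpha_l$.
Let $f_{k,x}$ be the projection $\{k_l=k,\ x_l=x\}$; these projections form an equipartition.
Define a seminorm $|\cdot|_l\leqslant\|\cdot\|_2$ on $\cM$ by
\[
 |z|_l^2=\sum_{k,x,k',x'}\rho(x,x')\,\|f_{k',x'}\,z\,f_{k,x}\|_2^2.
\]
We choose $\omega_l$ so that
\begin{equation}\label{equ detect}
 \|z_l-E_lz_l\|_2\leqslant2|z_l|_l.
\end{equation}
To do this, take an equipartition $(g_s)$ of $\cA_l$ into $N|\Omega_l|$ parts, $N\geqslant3$, so fine that
\[
 \sum_{s\ne s'}\|g_{s'}z_lg_s\|_2^2\geqslant\tfrac12\|z_l-E_lz_l\|_2^2.
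\]
Such partitions exist because $\sum_sg_sz_lg_s\to E_lz_l$ along any increasing sequence of partitions generating $\cA_l$.
Assign $N$ parts to each value of $\omega_l$, uniformly at random.
Two distinct parts receive any given pair of values with probability at least $\frac23|\Omega_l|^{-2}$.
By Lemma \ref{lem matching}(1), the mean of $|z_l|_l^2$ is at least $\frac12\sum_{s\ne s'}\|g_{s'}z_lg_s\|_2^2$.
So some assignment satisfies \eqref{equ detect}.

\smallskip
\textbf{(c) The weights.}
Put
\[
 \Lambda_l=e^{\psi(x_l)}\in\cA_{l-1},\qquad L_l=\Lambda_1\cdots\Lambda_l,\qquad
 \bar\varepsilon_l=\frac{\theta_{l-1}}{2\|L_l\|\,\|L_l^{-1}\|}.
\]
Proposition \ref{prop iteration} now provides $G_l$ and $\varepsilon_l$.
Let $B_l=L_lS_lL_l^{-1}$.
Then $B_l-B_{l-1}=\varepsilon_lL_lw_lL_l^{-1}$ has norm at most $\theta_{l-1}/2$.

For $l\geqslant2$ and $0<n<D_l$, the operator $1\otimes J_{D_l}^n$ adds $n$ to $k_l$.
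It therefore adds $\bar n$ to $x_{l-1}$ and $n\alpha_l$ to $x_l$, and it fixes $x_1,\dots,x_{l-2}$.
By \eqref{equ carry},
\begin{equation}\label{equ Y}
\begin{split}
 Y_{l,n}:={}&e^{-\psi(\bar n)-\psi(n\alpha_l)}\,L_l(1\otimes J_{D_l}^n)L_l^{-1}\\
 ={}&(1\otimes J_{D_l}^n)\exp\bigl(-\kappa(x_{l-1},\bar n)-\kappa(x_l,n\alpha_l)\bigr).
\end{split}
\end{equation}
Thus $Y_{l,n}$ is a contraction, and by \eqref{equ power} it is a polynomial in $B_l$.

\smallskip
\textbf{(d) The tolerances.}
As a matrix function, $B_l\in M_{n_l}\otimes\cA_l$ depends only on $\omega_l$, and its values are Jordan blocks.
Let $\gamma_l$ be given by Lemma \ref{lem Jordan} with $\delta=1/l$, and put
\[
 \eta_{l+1}=\min\{\eta_l/2,\ \gamma_l^2/112\}.
\]
Choose $0<\theta_l\leqslant\theta_{l-1}/2$ so small that, whenever $\|B-B_l\|\leqslant\theta_l$ and $p\in\Lat_{\cM}(B)$,
\begin{equation}\label{equ almost}
 \|(1-p)B_lp\|\leqslant\gamma_l,\qquad \|(1-p)Y_{l,n}p\|\leqslant\eta_l\quad(0<n<D_l).
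\end{equation}
This is possible because only finitely many polynomials in $B_l$ are involved.
The second condition is omitted for $l=1$.

\smallskip
The operators $B_l$ converge in norm to an operator $B\in\cN$ with $\|B-B_l\|\leqslant\theta_l$ for all $l$.

\subsection{Transitivity of the weighted shift}

The main estimate shows that an invariant projection almost commutes with the coarse position of $x_l$.
The precision is prescribed in advance and does not depend on the projection.

\begin{lemma}\label{lem main}
If $p\in\Lat_{\cM}(B)$, then $|p|_l^2\leqslant14\eta_l$ for every $l\geqslant1$.
\end{lemma}

\begin{proof}
For $t\in\Omega_l$, let $c_t$ be the projection $\{\kappa(x_l,t)\geqslant1\}$.
We first claim that, if $x\leqslant y$ in $\Omega_l$ and $t=y-x$, then
\begin{equation}\label{equ move}
 \tfrac12\|c_t\,p\,f_{k,x}\|_2^2\leqslant\tau(pf_{k,y})-\tau(pf_{k,x})+4\eta_{l+1}\tau(f_{k,x}).
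\end{equation}

Let $R$ and $R'$ be the residue classes of the values $j$ of $k_{l+1}$ with $\bar j=x-k\alpha_l$ and $\bar j=y-k\alpha_l$, respectively.
Let $\sigma_\omega\colon R\to R'$ be the bijections of Lemma \ref{lem matching}(3) at stage $l+1$.
The projections
\[
 e(j,\omega)=\{k_l=k,\ k_{l+1}=j,\ \omega_{l+1}=\omega\}
\]
have equal trace.
Their sum over $R\times\Omega_{l+1}$ is $f_{k,x}$, and their sum over $R'\times\Omega_{l+1}$ is $f_{k,y}$.
Fix $j\in R$ and $\omega$, and write $e=e(j,\omega)$, $e'=e(\sigma_\omega(j),\omega)$, and $n=\sigma_\omega(j)-j$.
Note that $\bar n=t$.

Suppose that $(j,\omega)$ satisfies the two inequalities in Lemma \ref{lem matching}(3).
Then $n>0$, and we let $Y=Y_{l+1,n}$.
By \eqref{equ carry}, both carry counts in \eqref{equ Y} vanish on $e$.
Hence $Y^*Ye=e$ and $YeY^*=e'$.
Moreover $1-Y^*Y\geqslant(1-\exp(-2))c_t\geqslant\frac12c_t$.
Lemma \ref{lem loss} and \eqref{equ almost} give
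\[
 \tfrac12\|c_tpe\|_2^2\leqslant\tau(pe')-\tau(pe)+2\eta_{l+1}\tau(e).
\]
For the remaining pairs, whose proportion is at most $\eta_{l+1}$, the same inequality holds trivially with $\frac32$ in place of $2\eta_{l+1}$.
Summing over $(j,\omega)$ proves \eqref{equ move}.

We now average \eqref{equ move} over moves that push one coordinate to the top.
Write $m=m_l$, and let $W_i$ be the set of possible $i$-th coordinates in $[1-\beta,1)$.
Its density is $\beta_i=\lfloor\beta q_i\rfloor/q_i\geqslant\beta/2$.
For $x\in\Omega_l$ with $x_i\notin W_i$ and for $w\in W_i$, let $y$ be obtained from $x$ by replacing $x_i$ with $w$.
Sum \eqref{equ move} over $k$ and all such $x$, average over $w\in W_i$, and then average over $i$.

The resulting right side is at most $\tau(p\xi)+4\eta_{l+1}$, where
\[
 \xi=\frac1m\sum_{i=1}^m\bigl(\beta_i^{-1}\chi_i-1\bigr)
\]
and $\chi_i$ is the projection on which the $i$-th coordinate of $x_l$ lies in $W_i$.
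The summands are independent and centered, so
$\|\xi\|_2\leqslant\sqrt{2/(\beta m)}=\sqrt2\,m^{-1/8}\leqslant\sqrt2\,\eta_l$.

For the left side, suppose that $x'\in\Omega_l$ satisfies $x_i'\geqslant x_i+\beta$.
Then $x_i\notin W_i$, and $x_i'+(w-x_i)\geqslant1$ for every $w\in W_i$.
Hence $f_{k',x'}\leqslant c_t$ for all $k'$.
The left side is therefore at least
\[
 \frac12\sum_{k,x,k',x'}\frac{\#\{i:x_i'\geqslant x_i+\beta\}}m\,\|f_{k',x'}\,p\,f_{k,x}\|_2^2=\frac14|p|_l^2,
\]
where the equality uses $p=p^*$.
Altogether, $|p|_l^2\leqslant4\sqrt2\,\eta_l+16\eta_{l+1}\leqslant14\eta_l$.
\end{proof}

\begin{proposition}\label{prop transitive}
The operator $B$ is transitive relative to $\cM$.
\end{proposition}

\begin{proof}
Let $p\in\Lat_{\cM}(B)$.

\textbf{Step 1: $E_lp\to p$.}
By \eqref{equ detect} and Lemma \ref{lem main},
\[
 \|p-E_lp\|_2\leqslant\|p-z_l\|_2+2|z_l|_l\leqslant3\|p-z_l\|_2+2\sqrt{14\eta_l}.
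\]
The left side is nonincreasing in $l$, and the right side has lower limit $0$.

\textbf{Step 2: the rate of convergence.}
For $z\in\cM$, let
\[
 F(z)=\sum_{\omega\in\Omega_l}\sum_{k\ne k'}f_{k',\,\omega+k'\alpha_l}\,z\,f_{k,\,\omega+k\alpha_l}.
\]
Lemma \ref{lem matching}(2) gives $\|F(p)\|_2^2\leqslant4|p|_l^2$.
Since $\omega_l$ belongs to $\cA_l$ and $\cA_{l-1}=\C^{D_l}\otimes\cA_l$, we have
$E_lF(p)=F(E_lp)=E_lp-E_{l-1}p$.
Thus $\|E_lp-E_{l-1}p\|_2^2\leqslant56\eta_l$.
By Step 1 and the orthogonality of these differences,
\[
 \|p-E_lp\|_2^2\leqslant56\sum_{j>l}\eta_j\leqslant112\eta_{l+1}\leqslant\gamma_l^2.
\]
Together with \eqref{equ almost} and the choice of $\gamma_l$, this gives $\dist_2(p,\cA)\leqslant1/l$ for all $l$.
Hence $p\in\cA$.

\textbf{Step 3: ergodicity.}
The partial isometries $w_l$ normalize $\cA$.
Their initial projections form a partition of $1$, and so do their final projections.
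So $u=\sum_lw_l$ is a unitary normalizing $\cA$; it is the odometer on the digits.
From $B=\sum_l\varepsilon_lL_lw_lL_l^{-1}$ we get $B=ub$, where $b\in\cA$ has trivial kernel.
As $p\in\cA$, the equation $(1-p)Bp=0$ yields $upu^*\leqslant p$.
Comparing traces, $upu^*=p$.
Now $u$ permutes the atoms of $\C^{n_l}$ cyclically, so the expectation of $p$ onto $\C^{n_l}$ is scalar.
By \eqref{equ generate A}, these algebras generate $\cA$.
Hence $p$ is scalar.
\end{proof}

\begin{remark}\label{rem independent}
Theorem \ref{thm gen} entered only through the choice of $G_l$ and $\varepsilon_l$.
Taking $\varepsilon_l=\bar\varepsilon_l$ instead, we obtain a transitive operator in every type $\II_1$ factor with separable predual, using neither \cite{OA-gen} nor the main theorem of \cite{OA-inv}.
\end{remark}

\subsection{Proofs of the main theorems}\label{subsec proofs}

The last step transports invariant projections along an affiliated operator, as is done for $\cR$ in \cite{FJMS,OA-inv}.

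\begin{proof}[Proof of Theorem \ref{thm A}]
By Proposition \ref{prop iteration}, $T=\lim_lK_lS_lK_l^{-1}$ is a quasinilpotent strong generator of $\cN$.
Put $H_0=1$ and $H_l=K_lL_l^{-1}$.
Then
\[
 T_l=H_lB_lH_l^{-1},\qquad H_l=H_{l-1}\,L_lG_lL_l^{-1}.
\]
The projection $f_l$ commutes with $L_l$.
So $H_l-H_{l-1}$ has right support under $f_l$, and $H_l^{-1}-H_{l-1}^{-1}$ has left support under $f_l$.
Since $\sum_l\tau(f_l)=\sum_l5/D_l<\infty$, both $(H_l)$ and $(H_l^{-1})$ converge in measure.
The limit $H$ of $(H_l)$ is therefore invertible in $L^0(\cN)$, and $T=HBH^{-1}$.

Let $p\in\Lat_{\cM}(T)$, and let $q\in\cM$ be the range projection of $H^{-1}p$.
Then $\tau(q)=\tau(p)$ and
\[
 (1-q)BH^{-1}p=(1-q)H^{-1}pTp=0.
\]
Hence $(1-q)Bq=0$.
By Proposition \ref{prop transitive}, $q$ is $0$ or $1$, and so is $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
If $T$ is transitive relative to $\cM$, then $W^*(T)'\cap\cM$ has no nontrivial projection, so $W^*(T)$ is an irreducible subfactor.
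Conversely, an irreducible subfactor of $\cM$ is of type $\II_1$, and Theorem \ref{thm A} provides a generator of it that is transitive relative to $\cM$.
\end{proof}

\end{document}
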